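\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\U}{\mathcal U}
\newcommand{\sol}{\mathcal S}
\newcommand{\F}{\mathbb F}
\newcommand{\lo}{\underline c}
\newcommand{\hi}{\overline c}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\RQP}{\textsf{RQP}}
\newcommand{\LOP}{\textsf{LOP}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\st}{st}

\title{Approximation under Min-Max Regret:\\ A Characterization by Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
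\maketitle

\begin{abstract}
Gr\"une, Orlin, and Wulf showed that hardness transfers from a nominal problem to its interval min-max regret version: every $\LOP$-complete problem becomes $\Sigma_2^p$-complete.
We determine when \emph{approximability} transfers.
An algorithm is $(\alpha,\beta)$-robust if, in every scenario, its solution costs at most $\alpha$ times the optimum plus $\beta$ times the min-max regret.
We prove that a minimization problem with a linear objective has a robust algorithm with constant parameters if and only if its Bilu--Linial stable solutions can be recovered in the presence of additive slack.

We then show that this condition can fail badly.
Unless $\NP$ has randomized quasi-polynomial algorithms, \textsc{Vertex Cover} cannot be solved even on $2^{(\log n)^{1-\eps}}$-stable graphs.
To our knowledge, hardness of these instances was previously known only under the planted clique conjecture.
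Under our assumption, \textsc{Vertex Cover} has no robust algorithm with $\beta=2^{(\log n)^{1-\eps}}$ and any $\alpha$, although it is $2$-approximable.
A meta-theorem extends this to many covering and vertex deletion problems, and it yields a dichotomy for Boolean constraint satisfaction.
On the positive side, we turn local search into robust algorithms without linear programming.
This improves the guarantee for \textsc{Steiner Tree} from $(2755,64)$ to $(4+\eps,6+\eps)$.
\end{abstract}

\section{Introduction}

Min-max regret is a standard model for decisions that must be taken before their costs are known \cite{ABV}.
We are given a family $\sol$ of feasible solutions and a cost interval for every element.
A scenario $c$ picks one value from each interval, and $\opt(c)$ is the cost of the best solution in this scenario.
The min-max regret is
$$
  R=\min_{S\in\sol}\ \max_{c}\ \bigl(c(S)-\opt(c)\bigr).
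$$
If every interval is a single point, then $R=0$, and any multiplicative approximation of $R$ must solve the nominal problem exactly.
For $\NP$-hard nominal problems, Ganesh, Maggs, and Panigrahi \cite{GMP} therefore proposed to search for one solution $S$ with
\begin{equation}\label{eq:robust}
  c(S)\le\alpha\cdot\opt(c)+\beta\cdot R\qquad\text{for every scenario }c.
\end{equation}
Such a solution is called \emph{$(\alpha,\beta)$-robust}.
The factor $\alpha$ pays for the difficulty of the nominal problem, and the factor $\beta$ pays for the uncertainty.

\subparagraph*{Transfer principles for min-max regret.}
Two general results relate a nominal problem to its regret version.
Kasperski and Zieli\'nski \cite{KZ} proved that an optimal solution for the interval midpoints is $(1,2)$-robust.
Thus exact algorithms transfer.
Gr\"une, Orlin, and Wulf \cite{GOW} introduced linear objective problems ($\LOP$) and proved that the regret version of every $\LOP$-complete problem is $\Sigma_2^p$-complete, generalizing the result of Deineko and Woeginger \cite{DW} for \textsc{Knapsack}.
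Thus hardness transfers as well, and it does so uniformly for a long list of classical problems.

For the problems on this list, approximation is the natural remedy, and here much less is known.
Ganesh, Maggs, and Panigrahi \cite{GMP} gave a $(4.5,3.75)$-robust algorithm for the traveling salesman problem and a $(2755,64)$-robust algorithm for \textsc{Steiner Tree}.
They round an exponential-size linear program whose constraints are separated approximately, and they asked for small constants in the second result.
Klasing, M\"omke, and Naquin \cite{KMN} recently proposed a reusable framework for designing algorithms in this model.
For budgeted min-max optimization, in contrast, every approximation algorithm is known to transfer \cite{BS}.
This raises the following question:
\emph{Does every approximable problem have a robust algorithm, and if not, which property of the nominal problem decides this?}

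\subparagraph*{Stable instances.}
The answer comes from a different area.
Bilu and Linial \cite{BL} call an instance $\gamma$-stable if its optimal solution survives every rescaling of the weights by factors between $1$ and $\gamma$.
Stable instances of several $\NP$-hard problems can be solved exactly \cite{AMM,MM}.
Lower bounds are harder to obtain, because a reduction must produce stable instances without knowing their solutions.
For \textsc{Vertex Cover}, $\NP$-hardness is known for algorithms that must also avoid wrong answers on unstable inputs \cite{AMM}.
Without this requirement, the only lower bound we are aware of rests on the planted clique conjecture, which is an average-case assumption \cite{AABCD}.

\paragraph*{Contributions}\mbox{}

Our first result answers the question for all minimization problems with a linear objective (Theorem~\ref{thm:char}).
\begin{quote}
A problem has an $(O(1),O(1))$-robust algorithm if and only if, for some constant $\gamma$, every solution that is $\gamma$-stable up to an additive slack $\tau$ can be recovered up to an error of $O(\tau)$.
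\end{quote}
The second condition mentions neither intervals nor regret.
The equivalence is quantitative and also covers parameters that grow with the instance.

Our main technical result shows that approximability does not imply this condition.
We prove under a worst-case assumption that \textsc{Vertex Cover} is hard on $2^{(\log n)^{1-\eps}}$-stable graphs (Theorem~\ref{thm:stable}).
From the same reduction we obtain a meta-theorem (Theorem~\ref{thm:meta}).
\begin{quote}
Unless $\NP$ has randomized quasi-polynomial algorithms, no problem that embeds \textsc{Vertex Cover} for free has a robust algorithm with $\beta\le2^{(\log n)^{1-\eps}}$, however large $\alpha$ is.
\end{quote}
It applies to \textsc{Set Cover}, \textsc{Dominating Set}, \textsc{Feedback Arc Set}, and vertex deletion into every nontrivial hereditary graph class that is closed under disjoint unions.
For Boolean constraint satisfaction it gives a dichotomy: a weighted \textsc{Min Ones} problem has a robust algorithm exactly when it can be solved in polynomial time (Corollary~\ref{cor:csp}).

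Finally, we show that local search with exchange ratio $\gamma$ is $(\gamma^2+\eps,\gamma^2+\gamma+\eps)$-robust when it is run on one suitable cost vector (Theorem~\ref{thm:exchange}).
For $\gamma=1$, this vector is the midpoint of \cite{KZ}.
We obtain $(4+\eps,6+\eps)$ for \textsc{Steiner Tree}, which answers the question of \cite{GMP}, and $(1+\eps,2+\eps)$ for \textsc{Vertex Cover} in planar graphs.
Both \textsc{Steiner Tree} and \textsc{Vertex Cover} are $\LOP$-complete and $2$-approximable, so neither property decides whether a robust algorithm exists.

\paragraph*{Paper Organization}\mbox{}

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:framework} proves the characterization.
Section~\ref{sec:exchange} derives robust algorithms from local search.
Section~\ref{sec:stable} proves the hardness of stable \textsc{Vertex Cover}, and Section~\ref{sec:meta} lifts it to the meta-theorem.
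Section~\ref{sec:conclusion} concludes.
Appendix~\ref{sec:compendium} classifies further problems.

\section{Preliminaries}\label{sec:prelim}

\subparagraph*{Linear objective problems.}
Following \cite{GOW}, a minimization $\LOP$ problem $\Lambda$ assigns to each instance $I$ a universe $\U(I)$ of polynomial size and a solution set $\sol(I)\subseteq2^{\U(I)}$ with a polynomial-time membership test.
We admit all non-negative rational weights $w$ and write $w(S)=\sum_{e\in S}w(e)$.
Algorithms are required to work only when $\sol(I)\neq\emptyset$.

\subparagraph*{Regret.}
An interval instance consists of $I$ and integers $0\le\lo(e)\le\hi(e)$ for $e\in\U(I)$.
A scenario is a function $c$ with $\lo\le c\le\hi$.
We define $\opt(c)$ and $R$ as in the introduction.
Let $S^*$ attain the min-max regret.
Every scenario $c$ satisfies
\begin{equation}\label{eq:star}
  \lo(S^*)\le c(S^*)\le\opt(c)+R.
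\end{equation}
The scenario that equals $\hi$ on $S^*$ and $\lo$ elsewhere shows that
\begin{equation}\label{eq:key}
  \hi(S^*\setminus S)\le\lo(S\setminus S^*)+R\qquad\text{for all }S\in\sol(I).
\end{equation}

\subparagraph*{Complexity.}
We write $\RQP$ for the class of languages decidable with one-sided error in randomized time $2^{(\log n)^{O(1)}}$.
By the theorem of Valiant and Vazirani \cite{VV}, a formula can be mapped in randomized polynomial time to a circuit as follows.
An unsatisfiable formula always yields an unsatisfiable circuit.
A satisfiable formula yields, with inverse polynomial probability, a circuit with exactly one satisfying input.
Hence $\NP\subseteq\RQP$ if these two kinds of circuits can be distinguished in quasi-polynomial time.

\section{Framework}\label{sec:framework}

In this section, we define the two algorithmic tasks and prove that they are equivalent.
The parameters $\alpha,\beta,\gamma,\delta\ge1$ are rational.
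They may be polynomial-time computable functions of $I$, but they do not depend on weights or intervals.

\begin{definition}[Robust Algorithm, from \cite{GMP}]
A polynomial-time algorithm is \emph{$(\alpha,\beta)$-robust} for $\Lambda$ if it maps every interval instance to a solution satisfying \eqref{eq:robust}.
\end{definition}

\begin{definition}[Stability with Slack]
Let $w$ be a weight function and $\tau\ge0$.
A solution $S^*$ is \emph{$(\gamma,\tau)$-stable} for $w$ if
$$
  w(S^*\setminus S)\le\tfrac1\gamma\,w(S\setminus S^*)+\tau\qquad\text{for all }S\in\sol(I).
$$
A \emph{$(\gamma,\delta)$-recovery algorithm} maps $(I,w)$ in polynomial time to a solution $S$ such that $w(S\setminus S^*)\le\delta\tau$ whenever $S^*$ is $(\gamma,\tau)$-stable.
\end{definition}

For $\tau=0$, this is the stability of Bilu and Linial with a non-strict inequality, and a recovery algorithm returns an optimal solution.
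At the other extreme, every solution $S^*$ is $(\gamma,w(S^*))$-stable, so a recovery algorithm is also a $(1+\delta)$-approximation.
Recovery interpolates between these two requirements.

\begin{theorem}[Characterization]\label{thm:char}
Let $\Lambda$ be a minimization $\LOP$ problem.
\begin{enumerate}
\item If $\Lambda$ has a $(\gamma,\delta)$-recovery algorithm, then it has a $(1+\delta(\gamma-1),\,1+\delta\gamma)$-robust algorithm.
\item If $\Lambda$ has an $(\alpha,\beta)$-robust algorithm, then it has a $(2(\alpha+\beta),\,4(\alpha+\beta))$-recovery algorithm.
\end{enumerate}
\end{theorem}

The first statement holds because the min-max regret solution becomes stable once the lower bounds are given extra weight.
For the second, we declare the costs of our current solution uncertain.
The robust algorithm then halves the part of it that lies outside the stable solution.

\begin{proof}
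\step{Statement 1.}
Put $w=\hi+(\gamma-1)\lo$, and let $S^*$ attain the min-max regret.
By \eqref{eq:key} and $w\ge\gamma\lo$, every solution $Y$ satisfies
$$
  w(S^*\setminus Y)\le\lo(Y\setminus S^*)+R+(\gamma-1)\lo(S^*)\le\tfrac1\gamma w(Y\setminus S^*)+\tau,
  \qquad \tau:=R+(\gamma-1)\lo(S^*).
$$
So $S^*$ is $(\gamma,\tau)$-stable, and the recovery algorithm returns $S$ with $\hi(S\setminus S^*)\le\delta\tau$.
For every scenario $c$, \eqref{eq:star} gives
$$
  c(S)\le c(S^*)+\delta\tau\le\bigl(1+\delta(\gamma-1)\bigr)\bigl(\opt(c)+R\bigr)+\delta R.
$$

\step{Statement 2.}
Put $\gamma=2(\alpha+\beta)$, and scale $w$ to be integral.
Let $S_0$ be any output of the robust algorithm on $I$.
Given $S_t$, assign the interval $[0,w(e)]$ to each $e\in S_t$ and the interval $[w(e),w(e)]$ to every other element.
Let $S_{t+1}$ be the output of the robust algorithm on these intervals.

Let $S^*$ be $(\gamma,\tau)$-stable for $w$, and put $x_t=w(S_t\setminus S^*)$.
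For a scenario $c$ of round $t$ and a solution $Y$, we have $c\le w$ and $w(Y\setminus S^*)\le c(Y\setminus S^*)+x_t$.
Therefore
$$
  c(S^*)-c(Y)\le w(S^*\setminus Y)-c(Y\setminus S^*)\le\tau+x_t/\gamma.
$$
So the min-max regret in this round is at most $\tau+x_t/\gamma$.
Now let $c$ be the scenario that is $0$ on $S_t\cap S^*$ and $w$ elsewhere.
Then $\opt(c)\le c(S^*)=w(S^*\setminus S_t)\le\tau+x_t/\gamma$, and robustness gives
$$
  x_{t+1}\le c(S_{t+1})\le(\alpha+\beta)(\tau+x_t/\gamma)=\tfrac12(x_t+\gamma\tau).
$$
Hence $x_t\le2^{-t}w(\U(I))+\gamma\tau$.
After polynomially many rounds, $x_t\le\frac12+\gamma\tau$.
Since $x_t$ is an integer, this implies $x_t\le2\gamma\tau$, and we return $S_t$.
\end{proof}

\section{Robust Algorithms from Local Search}\label{sec:exchange}

We next give a sufficient condition that is easy to verify and leads to small constants.

\begin{definition}[Exchange Oracle]
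A \emph{$\gamma$-exchange oracle} is a polynomial-time algorithm that maps $(I,w,S)$ with $S\in\sol(I)$ to a solution $S'$ with $w(S')\le w(S)$ and
$$
  w(S\setminus Y)-\gamma\,w(Y\setminus S)\le p\cdot\bigl(w(S)-w(S')\bigr)\qquad\text{for all }Y\in\sol(I).
$$
Here $p\ge1$ is a fixed polynomial in $|I|$.
\end{definition}

A solution that the oracle cannot improve is $\gamma$-certified in the sense of Makarychev and Makarychev \cite{MM}.
Guarantees of this type also appear in \cite{GMP}, as an ingredient of the separation oracle.
We show that nothing else is needed.

\begin{theorem}\label{thm:exchange}
Let $\gamma\ge1$ and $\eps>0$ be rational constants.
Suppose that $\Lambda$ has a $\gamma$-exchange oracle and that some solution can be found in polynomial time.
Then $\Lambda$ has a $(\gamma^2+\eps,\,\gamma^2+\gamma+\eps)$-robust algorithm.
\end{theorem}

\begin{proof}
\step{Construction.}
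Put $w=\hi+\gamma\lo$.
Starting from any solution $S_0$, apply the oracle repeatedly to obtain $S_1,\dots,S_T$, and let $g_t=w(S_t)-w(S_{t+1})\ge0$.
Return the solution $S_t$, $t<T$, with the smallest gain $g_t$.
The number $T$ is chosen below.

\step{The exchange inequality.}
Let $S^*$ attain the min-max regret, and put $\sigma=R+\lo(S^*)$.
By \eqref{eq:key},
$$
  w(S_t\setminus S^*)-\gamma w(S^*\setminus S_t)\ge\hi(S_t\setminus S^*)-\gamma R-\gamma^2\lo(S^*\setminus S_t).
$$
The guarantee of the oracle for $Y=S^*$ thus gives
\begin{equation}\label{eq:exchange}
  \hi(S_t\setminus S^*)\le\gamma R+\gamma^2\lo(S^*\setminus S_t)+pg_t.
\end{equation}

\step{Convergence.}
Let $z_t=w(S_t)-w(S^*)+\gamma\sigma$.
By \eqref{eq:key}, $w(S^*)-w(S_t)\le R+\gamma\lo(S^*)$, so $z_t\ge0$.
By \eqref{eq:exchange},
$$
  z_t\le(1+\gamma)\hi(S_t\setminus S^*)+\gamma\sigma\le3\gamma^3(\sigma+pg_t).
$$
Suppose that $pg_t>\eps\sigma/2$ for all $t<T$.
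Then $z_t\le Mg_t$ for $M=3\gamma^3p(1+2/\eps)$, and hence $z_{t+1}=z_t-g_t\le(1-1/M)z_t$.
On the other hand, $z_t\ge g_t\ge1/b$, where $b$ is the denominator of $\gamma$, and $z_0\le(1+3\gamma)\hi(\U(I))$.
This is impossible for a suitable $T=O\bigl(M\log(2+\hi(\U(I)))\bigr)$.
With this $T$, the returned solution $S_t$ satisfies $pg_t\le\eps\sigma/2$.

\step{Correctness.}
For every scenario $c$, \eqref{eq:exchange} yields
$$
  c(S_t)\le c(S^*)+\hi(S_t\setminus S^*)-\lo(S^*\setminus S_t)\le c(S^*)+\gamma R+(\gamma^2-1)\lo(S^*)+\eps\sigma/2.
$$
By \eqref{eq:star}, the right-hand side is at most $(\gamma^2+\eps)\opt(c)+(\gamma^2+\gamma+\eps)R$.
\end{proof}

\paragraph*{A Worked Example: Steiner Tree}\mbox{}

When supersets of solutions are solutions, we restrict $\sol(I)$ to its inclusion-minimal members.
This changes neither $\opt(c)$ nor $R$, and an oracle can prune its output without increasing the weight.
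For \textsc{Steiner Tree}, the solutions are then the trees that contain all terminals and have only terminals as leaves.

Let $\st(Q)$ be the minimum weight of a tree connecting a vertex set $Q$.
For $|Q|$ bounded by a constant, such a tree can be found in polynomial time \cite{DreW}.
We use two further known results.
\begin{itemize}
\item Borchers and Du \cite{BD}: for every $Q$ and $k\ge2$, there are sets $Q_i\subseteq Q$ of size at most $k$ that form a connected hypergraph on $Q$ and satisfy $\sum_i\st(Q_i)\le(1+1/\lfloor\log_2k\rfloor)\st(Q)$.
\item Greene and Magnanti \cite{GM}: if $X$ and $D$ are bases of a matroid and $X$ is partitioned into $X_1,\dots,X_s$, then $D$ has a partition into $D_1,\dots,D_s$ such that every $(D\setminus D_i)\cup X_i$ is a basis.
\end{itemize}
The following proof also uses the loss contraction of Robins and Zelikovsky \cite{RZ}.

\begin{theorem}\label{thm:steiner}
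For every $\eps>0$, \textsc{Steiner Tree} has a $(4+\eps,6+\eps)$-robust algorithm.
\end{theorem}

\begin{proof}
Fix $k$ and put $\xi=1/\lfloor\log_2k\rfloor$.
By Theorem~\ref{thm:exchange}, it suffices to give a $2(1+\xi)$-exchange oracle.

\step{Construction.}
Let $S$ be the current tree in the graph $(V,E)$.
A move deletes the edges of at most $k-1$ paths of $S$ and adds an optimal tree on a set of at most $k$ vertices.
The oracle tries all $|V|^{O(k)}$ moves, including the empty one, and returns the lightest result that connects the terminals.

\step{The new edges.}
Let $Y$ be any solution, and let $W$ be the set of vertices common to $S$ and $Y$.
It contains all terminals.
For each component of the edge set $Y\setminus S$, apply the theorem of Borchers and Du to its vertices in $W$.
We obtain sets $Q_1,\dots,Q_s\subseteq W$ of size at most $k$ that connect $W$ together with the edges of $S\cap Y$, and
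$$
  \textstyle\sum_i\st(Q_i)\le(1+\xi)\,w(Y\setminus S).
$$
After discarding redundant sets, $s\le|V|$.

\step{The removable edges.}
Root $S$ at a terminal and suppress its vertices of degree two outside $W$.
We call the edges of the resulting tree \emph{segments}; they are paths of $S$.
Every remaining vertex outside $W$ has at least two child segments, and these contain no edge of $Y$.
Let $L$ contain a lightest child segment of each such vertex.
Then $w(L)\le w(S\setminus Y)/2$, and each component of $L$ is a downward path whose last vertex is its only vertex in $W$.
Contracting $L$ therefore gives a tree on $W$.
It consists of the edges of $S\cap Y$ and a set $D$ of segments with $w(D)\ge w(S\setminus Y)/2$.

\step{The exchange.}
Represent each $Q_i$ by a star of auxiliary edges, and consider the graphic matroid on $W$ with $S\cap Y$ contracted.
The set $D$ is a basis, and the auxiliary edges contain a basis $X$.
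Let $X_i$ be the part of $X$ in the star of $Q_i$, and partition $D$ by the theorem of Greene and Magnanti.
Then $|D_i|=|X_i|\le k-1$, and deleting $D_i$ while adding a tree on $Q_i$ keeps $W$ connected.
This is a move with gain at least $w(D_i)-\st(Q_i)$.
These $s$ gains sum to at least $\frac12\bigl(w(S\setminus Y)-2(1+\xi)w(Y\setminus S)\bigr)$, so the oracle has the required property with $p=2|V|$.
\end{proof}

\section{The Complexity of Stable Vertex Cover}\label{sec:stable}

We now turn to lower bounds.
The following theorem excludes recovery for \textsc{Vertex Cover} even without slack.

\begin{theorem}\label{thm:stable}
Let $\eps>0$.
Unless $\NP\subseteq\RQP$, no polynomial-time algorithm finds a minimum vertex cover in every unweighted $n$-vertex graph that has a $\bigl(2^{(\log n)^{1-\eps}},0\bigr)$-stable vertex cover.
\end{theorem}

We work with independent sets and prove the following reduction.

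\begin{proposition}\label{prop:reduction}
Fix an integer $C\ge1$.
Given a circuit with $s$ wires, where $s$ is sufficiently large, put $m=3\lceil\log_2s\rceil$.
In time $2^{O(m^{C+3})}$ one can compute a graph $G$ and an integer $N$ such that the following holds for some $\Gamma=2^{\Omega(m^C)}$.
\begin{enumerate}
\item If the circuit is unsatisfiable, then every independent set of $G$ has fewer than $N/2$ vertices.
\item If the circuit has exactly one satisfying input, then $G$ has an independent set $J^*$ of size $N$ such that $|J^*\setminus J|\ge\Gamma\,|J\setminus J^*|$ for every independent set $J$.
\end{enumerate}
\end{proposition}

The graph is the conflict graph of a proof system, as in \cite{FGLSS}.
A unique witness and a gap do not suffice for stability, since a proof can usually be altered in a few places at little cost.
We therefore use a proof that consists of low-degree polynomials, all of which are determined by the witness.
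A vertex is a view of this proof along a line and a curve.
A wrong view is wrong almost everywhere, so it conflicts with very many correct views.
Lines and curves are used as in \cite{ALMSS}, and the linearization operator is due to Shen \cite{Shen}.
Friggstad, Khodamoradi, and Salavatipour \cite{FKS} earlier combined unique witnesses with probabilistically checkable proofs to study stable clustering.

We need the low-degree test of Arora and Sudan.

\begin{theorem}[from \cite{AS}]\label{thm:AS}
There is a constant $c_0\ge2$ with the following property.
Let $0<\eta\le1$, let $\F$ be a finite field with at least $c_0(d/\eta)^{c_0}$ elements, and let $f:\F^m\to\F$.
Suppose that on a uniformly random line, the best univariate polynomial of degree at most $d$ agrees with $f$ on an expected fraction of at least $\eta$ of the points.
Then $f$ agrees with a polynomial of total degree at most $d$ on a fraction of at least $\eta^{c_0}/c_0$ of $\F^m$.
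\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let $\F$ be a field of prime order $q$ with $2^{m^C}\le q\le2^{m^C+1}$.
Every polynomial in $m$ is $q^{o(1)}$, which we use without further mention.

\step{Arithmetization.}
We may assume that all gates are NAND gates and that the output wire leaves a gate.
Give the wires distinct addresses in $\{0,1\}^{\nu}$, where $\nu=m/3$.
We describe a function $A:\{0,1\}^\nu\to\F$ by one equation
\begin{equation}\label{eq:circuit}
  a_1(v)A(x)A(y)+a_2(v)A(z)+a_3(v)=0
\end{equation}
for each $v=(x,y,z)\in\{0,1\}^m$.
The coefficients are chosen as follows.
\begin{itemize}
\item For a gate with inputs $x,y$ and output $z$, the equation is $A(x)A(y)+A(z)-1=0$.
\item For $v=(x,x,x)$, it is $A(x)^2-A(x)=0$ if $x$ is an input wire, $A(x)-1=0$ if $x$ is the output wire, and $A(x)=0$ if the address $x$ is unused.
\item For all other $v$, the coefficients are zero.
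\end{itemize}
The solutions of \eqref{eq:circuit} are in bijection with the satisfying inputs.
Extend $a_1,a_2,a_3$ to multilinear polynomials on $\F^m$.

For $v=(x,y,z)\in\F^m$, write $\bar x=(x,0,0)$, $\bar y=(y,0,0)$, and $\bar z=(z,0,0)$.
Let $v^{i\leftarrow b}$ be $v$ with its $i$-th coordinate replaced by $b$, and define
$$
  (L_ih)(v)=(1-v_i)\,h(v^{i\leftarrow0})+v_i\,h(v^{i\leftarrow1}).
$$
Put $d=2m$ and $r=m+2$.
A \emph{certificate} is an $r$-tuple $g=(A,P_0,\dots,P_m)$ of polynomials on $\F^m$ of total degree at most $d$ that satisfies, for all $v\in\F^m$ and $1\le i\le m$,
\begin{equation}\label{eq:identities}
\begin{gathered}
  A(v)=A(\bar x),\qquad A(v)=(L_iA)(v),\qquad
  P_0(v)=a_1(v)A(\bar x)A(\bar y)+a_2(v)A(\bar z)+a_3(v),\\
  P_i(v)=(L_iP_{i-1})(v),\qquad P_m(v)=0.
\end{gathered}
\end{equation}
The first two identities say that $A$ is a multilinear polynomial in $x$ alone, so $A$ is determined by its values on $\{0,1\}^\nu$.
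The next two determine $P_0,\dots,P_m$ from $A$.
These polynomials have degree at most $2$ in each variable, and $P_m$ is the multilinear extension of the values of $P_0$ on $\{0,1\}^m$.
So $P_m=0$ is equivalent to \eqref{eq:circuit}.
Hence \emph{certificates are in bijection with satisfying inputs}.

The identities at $v$ involve the values of $g$ at $k=2m+4$ points, namely $v,\bar x,\bar y,\bar z$ and the points $v^{i\leftarrow b}$.
We denote them by $\pi_1(v),\dots,\pi_k(v)$.
For any tuple $g$ of total degree at most $d$, each identity has degree at most $3d$ in $v$.

\step{Construction.}
A \emph{test} is a tuple $(v,b_0,b_1,b_2,b_3)\in(\F^m)^5$.
Let $N=q^{5m}$ be the number of tests.
The \emph{line} and the \emph{curve} of a test are
$$
  \lambda(t)=b_0+tb_1,\qquad\kappa(t)=\kappa_v(t)+(b_2+tb_3)\prod_{j=1}^k(t-j),
$$
where $\kappa_v$ is the curve of degree less than $k$ with $\kappa_v(j)=\pi_j(v)$ for $j=1,\dots,k$.

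An \emph{answer} is a pair $(\varphi,\psi)$ of $r$-tuples of univariate polynomials, of degrees at most $d$ and at most $d(k+1)$, respectively.
For every $t\in\F$, it \emph{claims} the value $\varphi(t)$ at the point $\lambda(t)$ and the value $\psi(t)$ at the point $\kappa(t)$.
It is \emph{admissible} if it never claims two different values at one point and if the values $\psi(1),\dots,\psi(k)$ satisfy \eqref{eq:identities} at $v$.

The vertices of $G$ are the pairs of a test and an admissible answer.
Two vertices are adjacent if they claim different values at some point.
In particular, different answers to the same test are adjacent, so we can identify an independent set with a set of tests together with one answer each.
The size of $G$ and the time to construct it are $q^{O(m^3)}=2^{O(m^{C+3})}$.

\step{Sampling.}
Let $\F'=\F\setminus\{1,\dots,k\}$ and $q'=|\F'|\ge q/2$.
For a uniformly random test, the points $\lambda(t)$, $t\in\F'$, are uniform and pairwise independent.
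The same holds for the points $\kappa(t)$, $t\in\F'$.
Let $Z\subseteq\F^m$ have density $\zeta>0$, and let $X$ count the $t\in\F'$ with $\lambda(t)\in Z$, or those with $\kappa(t)\in Z$.
Then $X$ has mean $\mu=\zeta q'$ and variance at most $\mu$.
The second moment method gives
\begin{equation}\label{eq:sampling}
  \Pr[X\le\mu/2]\le\frac4\mu,\qquad
  \Pr[X=0]\le\frac1{1+\mu},\qquad
  \Pr[X\ge q'/2]\le\frac{16\zeta}{q'}\ \text{ if }\zeta\le\tfrac14.
\end{equation}
Put $\eta=q^{-1/(2c_0)}\ge q^{-1/4}$ and $\Gamma=1/(2\eta)=2^{\Omega(m^C)}$.
For an independent set $J$ and a certificate $g$, let $E(J,g)$ be the set of points at which $J$ claims a value different from that of $g$.

\begin{claim}\label{claim:decode}
If $J$ is an independent set with $|J|\ge\eta N$, then there is a certificate $g$ such that $E(J,g)$ has density at most $1/4$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $f:\F^m\to\F^r$ take the value claimed by $J$ wherever there is a claim, and $0$ elsewhere.
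Each component $f_j$ has degree at most $d$ on the line of every test in $J$.
Only a fraction $q^{-m}$ of all tests has $b_1=0$, so this happens on a fraction of at least $\eta/2$ of all lines.
Since $c_0(2d/\eta)^{c_0}=c_0(2d)^{c_0}\sqrt q\le q$, Theorem~\ref{thm:AS} applies with parameter $\eta/2$.
It gives a polynomial $g_j$ of degree at most $d$ that agrees with $f_j$ on a set $Z_j$ of density at least $\zeta_0=(\eta/2)^{c_0}/c_0=\Theta(q^{-1/2})$.
Put $g=(g_1,\dots,g_r)$.

Call a test \emph{typical} if, for every $j$, its line and its curve each lie in $Z_j$ for more than $\zeta_0q'/2$ parameters $t\in\F'$.
By \eqref{eq:sampling}, the fraction of atypical tests is at most $8r/(\zeta_0q')\le\eta/2$.
So $J$ contains at least $\eta N/2$ typical tests.
Since $\zeta_0q'/2>d(k+1)$, the answer to each of them equals $(g\circ\lambda,g\circ\kappa)$.

These answers are admissible, so $g$ satisfies \eqref{eq:identities} for a fraction of at least $\eta/2$ of all $v$.
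As $\eta/2>3d/q$, the Schwartz--Zippel lemma shows that $g$ is a certificate.
Finally, the lines of these tests avoid $E(J,g)$.
If this set has density $\theta$, then \eqref{eq:sampling} gives $\eta/2\le1/(1+\theta q')$.
Hence $\theta\le2/(\eta q')\le1/4$.
\end{proof}

\step{Correctness.}
If the circuit is unsatisfiable, then there is no certificate.
By Claim~\ref{claim:decode}, every independent set has fewer than $\eta N\le N/2$ vertices.

Now suppose that there is exactly one certificate $g^*$.
Answering every test by $(g^*\circ\lambda,g^*\circ\kappa)$ gives an independent set $J^*$ of size $N$.
Let $J$ be any independent set, and let $\theta$ be the density of $E=E(J,g^*)$.
A vertex of $J^*$ whose line meets $E$ is adjacent to a vertex of $J$, so it does not belong to $J$.
By \eqref{eq:sampling},
\begin{equation}\label{eq:lost}
  |J^*\setminus J|\ge N\cdot\frac{\theta q'}{1+\theta q'}.
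\end{equation}

If $\theta>1/4$, then $|J|<\eta N$ by Claim~\ref{claim:decode}, because $g^*$ is the only certificate.
Moreover, \eqref{eq:lost} gives $|J^*\setminus J|\ge N/2$.
Thus $|J^*\setminus J|\ge\Gamma|J\setminus J^*|$.

Let $\theta\le1/4$.
The answer of a vertex in $J\setminus J^*$ differs from the restriction of $g^*$ on its line or on its curve.
Distinct polynomials of degree at most $d(k+1)$ agree at no more than $d(k+1)\le q'/2$ parameters.
So this line or curve lies in $E$ for at least $q'/2$ parameters in $\F'$.
By \eqref{eq:sampling}, $|J\setminus J^*|\le32N\theta/q'$.
Since $1+\theta q'\le q'$, \eqref{eq:lost} yields
$$
  |J^*\setminus J|\ge N\theta\ge\frac{q'}{32}\,|J\setminus J^*|\ge\Gamma\,|J\setminus J^*|.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
We may assume $\eps<1$.
Choose $C$ with $(C+3)(1-\eps)<C$, and apply Proposition~\ref{prop:reduction}.
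The graph has $n\le2^{O(m^{C+3})}$ vertices, so $\Gamma\ge2^{(\log n)^{1-\eps}}$ for large $m$.
If the circuit has exactly one satisfying input, then the complement of $J^*$ is a $(\Gamma,0)$-stable vertex cover.
The assumed algorithm then returns a cover whose complement has $N$ vertices.
If the circuit is unsatisfiable, no such cover exists.
This distinguishes the two cases in quasi-polynomial time, and $\NP\subseteq\RQP$ follows.
\end{proof}

\section{Complexity of Robust Approximation based on Vertex Cover}\label{sec:meta}

Theorems~\ref{thm:char} and~\ref{thm:stable} already exclude robust algorithms for \textsc{Vertex Cover} when both parameters are moderate.
We now remove the restriction on $\alpha$ and extend the result to other problems.

\begin{definition}[Free Embedding]\label{def:free}
A minimization $\LOP$ problem $\Lambda$ \emph{embeds \textsc{Vertex Cover} for free} if every graph $G=(V,E)$ can be mapped in polynomial time to an instance $I$ with $V\subseteq\U(I)$ and a set $X\subseteq\U(I)\setminus V$ of forbidden elements such that
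$$
  \{S\cap V: S\in\sol(I),\ S\cap X=\emptyset\}
$$
is the set of all vertex covers of $G$.
\end{definition}

This is a solution embedding in the sense of \cite{GJOW,GOW}, into the solutions of weight zero for a weight function supported on $X$.
The embeddings behind $\LOP$-completeness may instead use optimal solutions of large positive weight.
The term $\alpha\cdot\opt(c)$ in \eqref{eq:robust} allows an algorithm to ignore such an embedding, and Theorem~\ref{thm:steiner} shows that this does happen.

\begin{theorem}\label{thm:meta}
Let $\Lambda$ embed \textsc{Vertex Cover} for free, and let $\eps>0$.
Unless $\NP\subseteq\RQP$, $\Lambda$ has no $(\alpha,\beta)$-robust algorithm with $\beta\le2^{(\log|I|)^{1-\eps}}$, for any $\alpha$.
\end{theorem}

\begin{proof}
\step{Construction.}
Choose $C$ as in the proof of Theorem~\ref{thm:stable}, let $G=(V,E)$ be the graph of Proposition~\ref{prop:reduction}, and let $I$ and $X$ be given by the embedding.
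Since $\log|I|=O(m^{C+3})$, we have $\beta\le\Gamma/2$ for large $m$.
Assign the interval $[0,1]$ to the elements of $V$, the interval $[|V|,|V|]$ to those of $X$, and $[0,0]$ to all others.
Run the robust algorithm, and accept if its output $S$ leaves an independent set $V\setminus S$ with at least $N/2$ vertices.

\step{Correctness.}
An unsatisfiable circuit is never accepted.
Suppose that the circuit has exactly one satisfying input.
Let $S^*$ be a solution that avoids $X$ and satisfies $S^*\cap V=V\setminus J^*$.
Consider a scenario $c$ and a solution $Y$.
If $Y$ meets $X$, then $c(Y)\ge|V|\ge c(S^*)$.
Otherwise $J=V\setminus Y$ is independent, and
$$
  c(S^*)-c(Y)\le|J\setminus J^*|\le|J^*\setminus J|/\Gamma\le N/\Gamma.
$$
Thus $R\le N/\Gamma$.
Now take the scenario $c$ that is $1$ on $J^*$ and $0$ on $V\setminus J^*$.
Then $\opt(c)=0$, so $c(S)\le\beta R\le N/2<|V|$.
Hence $S$ avoids $X$ and contains at most $N/2$ vertices of $J^*$.
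The set $V\setminus S$ is therefore independent and has at least $N/2$ vertices, and we accept.
\end{proof}

For a finite set $\mathcal R$ of Boolean relations, an instance of $\textsc{Min Ones}(\mathcal R)$ is a conjunction of constraints from $\mathcal R$.
Its universe is the set of variables, and its solutions are the sets of true variables of the satisfying assignments.

\begin{corollary}[Dichotomy]\label{cor:csp}
If $\mathcal R$ is $0$-valid, Horn, or affine of width two, then $\textsc{Min Ones}(\mathcal R)$ has a $(1,2)$-robust algorithm.
Otherwise, for every $\eps>0$, it has no $(\alpha,\beta)$-robust algorithm with $\alpha,\beta\le2^{(\log|I|)^{1-\eps}}$ unless $\NP\subseteq\RQP$.
\end{corollary}

\begin{proof}
In the three listed cases, the weighted problem is solvable in polynomial time \cite{KSTW}, and the midpoint solution is $(1,2)$-robust \cite{KZ}.

In the remaining affine cases, the weighted problem is as hard to approximate as \textsc{Nearest Codeword} \cite{KSTW}.
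So for every $\eps>0$ it has no $2^{(\log|I|)^{1-\eps}}$-approximation unless $\NP$ has quasi-polynomial algorithms \cite{ABSS}.
On single-point intervals, a robust algorithm is an $\alpha$-approximation.

If $\mathcal R$ is neither $0$-valid, Horn, nor affine, then by Post's lattice \cite{BCRV} the ternary not-all-equal relation or the relation $x\lor y$ has a primitive positive definition over $\mathcal R$.
In the first case, finding any solution is $\NP$-hard.
In the second case, we use a copy of the definition with fresh auxiliary variables for each edge of a graph.
This is a free embedding with $X=\emptyset$, and Theorem~\ref{thm:meta} applies.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Exact algorithms and completeness both pass from a nominal problem to its min-max regret version.
We showed that approximation algorithms do not, and that the missing property is the recovery of stable solutions.
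Local search gives robust algorithms for \textsc{Steiner Tree}, while the hardness of stable instances excludes them for \textsc{Vertex Cover} and every problem that embeds it for free.
The problems that are all $\Sigma_2^p$-complete by \cite{GOW} thus split into two groups once approximation is allowed.

\subparagraph*{Limitations.}
The characterization concerns minimization problems.
The duality of \cite{GOW} preserves regret but not the term $\alpha\cdot\opt(c)$, so it does not carry Theorem~\ref{thm:char} over to maximization.
Our lower bounds assume $\NP\not\subseteq\RQP$, which is stronger than $\textsf{P}\neq\NP$.

\subparagraph*{Open questions.}
Does \textsc{Steiner Forest} have a recovery algorithm with constant parameters?
Is stable \textsc{Vertex Cover} hard under randomized polynomial-time reductions, and for polynomial stability factors?
Finally, we do not know whether the square in Theorem~\ref{thm:exchange} is necessary for natural problems.

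\appendix
\section{Compendium of Robust Approximability}\label{sec:compendium}

Table~\ref{tab} collects the applications of Theorems~\ref{thm:exchange} and~\ref{thm:meta}.
For the positive entries, we use inclusion-minimal solutions.
In each case, $S$ is the current solution, $Y$ is an arbitrary solution, and the oracle returns the best of the listed moves, or $S$ if none improves it.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\hline
\textbf{Problem}&\textbf{Guarantee}&\textbf{Argument}\\
\hline
\multicolumn{3}{l}{\emph{Type A: an exchange oracle exists}}\\
\textsc{Steiner Tree}&$(4+\eps,6+\eps)$&Theorem~\ref{thm:steiner}\\
\textsc{Multiway Cut}&$(4+\eps,6+\eps)$&(A1)\\
\textsc{Set Cover}, sets of size at most $k$&$(k^2+\eps,k^2+k+\eps)$&(A2)\\
\textsc{Vertex Cover}, planar graphs&$(1+\eps,2+\eps)$&(A3)\\
\hline
\multicolumn{3}{l}{\emph{Type B: \textsc{Vertex Cover} embeds for free}}\\
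\textsc{Vertex Cover}, \textsc{Hitting Set}, \textsc{Set Cover}&none&(B1)\\
\textsc{Directed Feedback Vertex Set}, \textsc{Feedback Arc Set}&none&(B1)\\
\textsc{Dominating Set}, \textsc{Multicut}&none&(B2)\\
Vertex deletion problems&none&(B3)\\
\hline
\end{tabular}
\caption{Here $k$ is a constant, and ``none'' refers to the lower bound of Theorem~\ref{thm:meta}.}\label{tab}
\end{table}

\begin{description}
\item[(A1)] \textsc{Multiway Cut}, $\gamma=2$.
Discard the components of the input graph that have no terminal.
A minimal cut then labels each vertex by the terminal in its component, and it consists of the edges between different labels.
Move $i$ gives label $i$ to an optimally chosen set of non-terminals; it is computed by a minimum cut \cite{BVZ}.
Compare it with relabeling exactly the vertices that have label $i$ in $Y$.
Each edge of $S\setminus Y$ leaves the cut in one of these relabelings.
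Each edge of $Y\setminus S$ enters the cut in at most two of them, and no other edge ever enters.
So the gains sum to at least $w(S\setminus Y)-2w(Y\setminus S)$.

\item[(A2)] \textsc{Set Cover} with sets of size at most $k$, $\gamma=k$.
A move removes one set and adds at most $k$ sets.
For $F\in S\setminus Y$, the elements covered in $S$ only by $F$ can be covered by at most $k$ sets of $Y\setminus S$, one chosen for each element.
These element sets are disjoint for different $F$, so each set of $Y\setminus S$ is used at most $k$ times.
The gains sum to at least $w(S\setminus Y)-k\,w(Y\setminus S)$.

\item[(A3)] Planar \textsc{Vertex Cover}, $\gamma=k/(k-2)$ for every constant $k\ge3$.
We use Baker's layering \cite{Baker}, which gives certified algorithms for \textsc{Independent Set} in \cite{AABCD}.
For $0\le i<k$, let $X_i$ contain the vertices of $S$ whose breadth-first level is $i$ or $i+1$ modulo $k$.
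Since $S$ is a cover, each component of $G-X_i$ lies in $k$ consecutive levels and has treewidth $O(k)$.
Move $i$ takes $X_i$ together with an optimal cover of $G-X_i$.
Its weight is at most $w(Y)+w(X_i\setminus Y)$.
The $k$ gains sum to at least $(k-2)\,w(S\setminus Y)-k\,w(Y\setminus S)$.

\item[(B1)] We use Karp's reductions, as listed in \cite{GOW}.
For \textsc{Hitting Set}, \textsc{Set Cover}, and \textsc{Directed Feedback Vertex Set}, the solutions are exactly the vertex covers, and $X=\emptyset$.
For \textsc{Feedback Arc Set}, replace each vertex $v$ by an arc $(v^-,v^+)$ and each edge $\{u,v\}$ by the forbidden arcs $(u^+,v^-)$ and $(v^+,u^-)$.

\item[(B2)] For \textsc{Dominating Set}, add for each edge a forbidden vertex adjacent to its two ends, and add one permitted vertex adjacent to all of $V$.
For \textsc{Multicut}, take a star with leaf set $V$, identify each leaf with its edge, and require the two ends of each edge of $G$ to be separated.

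\item[(B3)] Let $\mathcal P$ be a polynomial-time recognizable graph class that is closed under induced subgraphs and disjoint unions, contains the one-vertex graph, and omits some graph.
The solutions are the vertex sets whose deletion leaves a graph in $\mathcal P$.
We follow Lewis and Yannakakis \cite{LY}.

The \emph{profile} of a connected graph $H$ at a vertex $a$ is the non-increasing sequence of the orders of the components of $H-a$.
Profiles are well-ordered lexicographically.
Choose a connected graph $H\notin\mathcal P$ and a vertex $a$ with the smallest profile.
Let $K$ be the vertex set of a largest component of $H-a$, and let $b\in K$.
Attach a copy of $H-K$ to each $v\in V$ by identifying $a$ with $v$.
Replace each edge of $G$ by a copy of $H[K\cup\{a\}]$, identifying $a$ and $b$ with its ends.
All new vertices are forbidden.

If $S\subseteq V$ misses an edge, then an induced copy of $H$ remains.
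Let $S$ be a vertex cover.
Then each remaining component contains at most one vertex of $V$.
If it contains such a vertex $v$, then its profile at $v$ has no entry above $|K|$, and it has one entry $|K|$ fewer than the profile of $H$ at $a$.
If it contains none, then it has at most $|K|$ vertices.
In both cases, it has a smaller profile than $H$ at $a$ and thus belongs to $\mathcal P$.
\end{description}

\end{document}
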